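\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalph}{Theorem}
\renewcommand\thetheoremalph{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Claim}{Claim}

\def\RR{\mathbb R}\def\TT{\mathbb T}
\def\La{\Lambda}\def\e{\varepsilon}
\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\Leb{\operatorname{Leb}}\def\osc{\operatorname{osc}}
\def\mm{\mathbf m}

\begin{document}

\title{Center Lyapunov exponents of partially hyperbolic attractors: the optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a $C^{1+\alpha}$ partially hyperbolic attractor with one-dimensional center, Crovisier, Yang and Zhang proved that Lebesgue almost every point has a center Lyapunov exponent, and lies in the basin of a hyperbolic physical measure unless this exponent is zero. Among the moduli of continuity weaker than H\"older, we characterize those for which their theorem holds.

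Our condition is strictly weaker than Dini's, so bounded distortion is not available. The theorem holds when the derivative has modulus $1/(\log\frac1t\cdot\log\log\log\frac1t)$, and it fails for every modulus of larger order.
\end{abstract}

\section{Introduction}
The statistics of an orbit of a diffeomorphism $f$ of a closed manifold $M$ are recorded by the \emph{empirical measures}
$$m_{x,n}:=\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x)}$$
and by the set $\cM(x)$ of their accumulation points. The \emph{basin} of an invariant probability $\nu$ is the set of points such that $m_{x,n}\to\nu$, and $\nu$ is \emph{physical} when its basin has positive volume. As in~\cite{CYZ}, we call $\nu$ an \emph{SRB measure} if its entropy is the integral of the sum of its positive Lyapunov exponents.

Two kinds of arguments relate volume to invariant measures. Entropy estimates need only $C^1$ regularity. They constrain $\cM(x)$, but do not by themselves give convergence. Bounded distortion and absolute continuity do give convergence, and they ask for a H\"older, or at least Dini, derivative. We show that for partially hyperbolic attractors with one-dimensional center the actual frontier lies strictly between $C^1$ and Dini, and we locate it.

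\subsection{The center exponent below H\"older regularity}
A compact set $\La$ is \emph{attracting} if $\La=\bigcap_{n\geq0}f^n(U)$ for an open set with $f(\overline U)\subset U$; its basin is the union of the iterates of $U$. It is \emph{partially hyperbolic} if it has a dominated splitting $E^{ss}\oplus E^c\oplus E^{uu}$ whose first bundle is uniformly contracted and whose last one is uniformly expanded. The bundles $E^{ss}$ and $E^{cs}=E^{ss}\oplus E^c$ extend invariantly to the basin.

A \emph{modulus} is a non-zero, continuous, concave, non-decreasing function $\omega$ with $\omega(0)=0$. Only its germ at $0$ matters. We say that $f$ is $C^{1+\omega}$ if it is $C^1$ and $\|Df(x)-Df(y)\|\leq C\omega(d(x,y))$ in local charts.

\begin{Definition}
A non-increasing function $\varpi\colon[0,\infty)\to[0,\infty)$ satisfies \eqref{e.star} if there is an increasing sequence of positive numbers $(s_j)$ such that
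\begin{equation}\label{e.star}\tag{$*$}
\sum_j\frac{s_j}{s_{j+1}}<\infty\qquad\text{and}\qquad\sup_j\int_{s_j}^{s_{j+1}}\varpi(s)\,ds<\infty .
\end{equation}
A modulus $\omega$ is \emph{almost Dini} if $s\mapsto\omega(e^{-s})$ satisfies \eqref{e.star}.
\end{Definition}

Dini's condition is $\int_0^\infty\omega(e^{-s})\,ds<\infty$. Thus H\"older and Dini moduli are almost Dini.

\begin{theoremalph}\label{t.A}
Let $\omega$ be an almost Dini modulus, $f$ a $C^{1+\omega}$ diffeomorphism, and $\La$ a partially hyperbolic attracting set with $\dim E^c=1$. At Lebesgue almost every point $x$ of the basin of $\La$, the limit
$$\lambda^c(x):=\lim_{n\to+\infty}\frac1n\log\|Df^n|_{E^{cs}(x)}\|$$
exists, and one of the following holds:
\begin{itemize}
\item $\lambda^c(x)\neq0$ and $m_{x,n}$ converges to an ergodic, hyperbolic, physical SRB measure;
\item $\lambda^c(x)=0$ and each $\mu\in\cM(x)$ is an SRB measure whose center exponent vanishes $\mu$-almost everywhere.
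\end{itemize}
\end{theoremalph}

For $\omega(t)=t^\alpha$ this is the main theorem of Crovisier, Yang and Zhang~\cite[Theorem A]{CYZ}; a similar result was obtained by Hua, Yang and Yang~\cite{HYY}. Our hypothesis on $\omega$ is also necessary.

\begin{theoremalph}\label{t.B}
Let $\omega$ be a modulus which is not almost Dini, and such that $t^\alpha=O(\omega(t))$ for all $\alpha>0$. There is a $C^{1+\omega}$ diffeomorphism of $\TT^2\times S^3$ with a partially hyperbolic attracting set $\La$, $\dim E^c=1$, such that $\frac1n\log\|Df^n|_{E^{cs}(x)}\|$ has no limit for Lebesgue almost every $x$ in the basin of $\La$.
\end{theoremalph}

For the usual scales of functions, the frontier is the following one.

\begin{Corollary}\label{c.threshold}
Let
$$\omega_*(t):=\frac1{\log\frac1t\cdot\log\log\log\frac1t}.$$
The conclusion of Theorem~\ref{t.A} holds in the class $C^{1+\omega_*}$. It fails in the class $C^{1+\omega}$ whenever $\omega(t)/\omega_*(t)\to\infty$ as $t\to0$.
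\end{Corollary}

Later work has enlarged the center or refined the description of $\cM(x)$. Burguet~\cite{Bu} treats centers which split into line bundles, Cao and Mi~\cite{CM} treat $u$-definite subbundles, and Costa and Poletti~\cite{CoP} describe the limit measures of $C^{1+\alpha}$ skew products with circle fibers. In low regularity, Ding, Gan and Tong~\cite{DGT} prove that the entropy formula implies the absolute continuity of unstable conditional measures for $C^{1+\mathrm{Dini}}$ diffeomorphisms.

Beyond Dini's condition, the closest results we know are uniqueness theorems for chains with infinite memory and for expansive systems with specification, due to Berbee~\cite{Be} and Pavlov~\cite{Pa}. They correspond to uniform hyperbolicity and cover all moduli $o(1/\log\frac1t)$. Corollary~\ref{c.threshold} shows that the threshold is different in the presence of a center direction.

\subsection{Centers of higher dimension}
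The proof uses the dimension of the center only to show that certain measures are SRB. For negative exponents this is automatic, and we obtain the following.

\begin{theoremalph}\label{t.C}
Let $\omega$ be almost Dini, $f$ a $C^{1+\omega}$ diffeomorphism, and $\La$ an attracting set with a partially hyperbolic splitting $E^{cs}\oplus E^{uu}$. Lebesgue almost every $x$ in the basin of $\La$ has the following property. If some $\mu\in\cM(x)$ gives positive mass to the points whose exponents along $E^{cs}$ are all negative, then $\mu$ is an ergodic physical measure and $m_{x,n}\to\mu$.
\end{theoremalph}

For a H\"older derivative this goes back to Bonatti and Viana~\cite{BV}; see also~\cite[Section 6]{CYZ}.

\subsection{Exchanges of orbits}
Absolute continuity is replaced by the following operation. When two orbits come close at hyperbolic times, we can exchange their futures. A single exchange distorts the volume of $M\times M$ by an unbounded factor. When there are many possible times, however, a second moment estimate shows that the set of all exchanged pairs has volume at least a fixed multiple of the initial one.

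It follows that if Lebesgue typical orbits can leave the statistics of an SRB measure $\nu$ at some time scale, then $\nu$-typical orbits oscillate at this scale with comparable probability. The spectral theorem makes the latter probabilities summable over geometric scales, and the Borel--Cantelli lemma concludes.

Exchanging parts of two configurations is a classical idea in statistical mechanics, see for instance~\cite{vdB}. Hyperbolic times come from~\cite{Pl,ABV}, and the spectral estimate is a standard square function bound~\cite{JOR}. In Theorem~\ref{t.B} we build a circle map from a measure on a shift space, as Quas~\cite{Qu} did for $C^1$ expanding maps.

\subsection*{Organization of the paper}
Section~\ref{s.prelim} collects the tools. Section~\ref{s.exchange} proves the volume estimate for exchanges, and Section~\ref{s.basin} derives from it a criterion for belonging to a basin. Theorems~\ref{t.A} and~\ref{t.C} are proved in Section~\ref{s.proofs}. Section~\ref{s.example}, which is independent of Sections~\ref{s.exchange} to~\ref{s.proofs}, contains the example and the proof of Corollary~\ref{c.threshold}.

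\section{Preliminary}\label{s.prelim}
We write $S_n\varphi=\sum_{i<n}\varphi\circ f^i$, $\;d_n(x,y)=\max_{0\leq i<n}d(f^ix,f^iy)$, and
$$\osc(\varphi,r)=\sup\{|\varphi(x)-\varphi(y)|:d(x,y)\leq r\}.$$
The volume $\Leb$ has total mass $1$, and $\mu(\varphi)$ means $\int\varphi\,d\mu$. The constant $C$ may change from line to line, and $a\asymp b$ means $C^{-1}b\leq a\leq Cb$.

\subsection{Lipschitz approximations}
Condition \eqref{e.star} is used in the proof of Theorem~\ref{t.A} through the next lemma.

\begin{Lemma}\label{l.approx}
Let $\psi\colon M\to\RR$ be such that $\varpi(s):=\osc(\psi,e^{-s})$ satisfies \eqref{e.star}. There are Lipschitz functions $\psi_n$, $n\geq1$, with the following properties.
\begin{enumerate}
\item The numbers $\tau_n:=2n\|\psi-\psi_n\|_\infty$ tend to $0$, and $\sum_k\tau_{n_k}<\infty$ whenever $\inf_kn_{k+1}/n_k>1$.
\item For each $\gamma\in(0,1)$ there is $C$ such that, for all $0\leq h\leq n$,
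$$R_n(h):=8\sum_{i\geq h/2}\osc(\psi_n,e^{-\gamma i})\leq\frac12\log\frac n{h+1}+C .$$
\end{enumerate}
\end{Lemma}
\begin{proof}
Since $s_{j+1}/s_j\to\infty$, for each $\e>0$ there is $C_\e$ such that
\begin{equation}\label{e.slow}
\int_a^b\varpi\leq\e\log(b/a)+C_\e\qquad(0<a\leq b).
\end{equation}
Taking $a=b/2$ shows that $s\varpi(s)$ is bounded. We may assume $s_1\leq1$. For $s_j\leq n<s_{j+1}$, let $N=N(n):=s_{j+2}$ and
$$\psi_n(x):=\min_y\big(\psi(y)+e^Nd(x,y)\big).$$
This function is $e^N$-Lipschitz. The minimum is attained within distance $Ce^{-N}$ of $x$, so $\|\psi-\psi_n\|_\infty\leq C/N$. The sum of $n_k/N(n_k)$ over $n_k\in[s_j,s_{j+1})$ is at most $Cs_{j+1}/s_{j+2}$. This proves the first item.

For the second one, we bound $\osc(\psi_n,e^{-\gamma i})$ by $\varpi(\gamma i)+C/N$ when $i\leq N/\gamma$, and by $e^{N-\gamma i}$ otherwise. This gives
$$R_n(h)\leq C+\frac8\gamma\int_{\gamma(h+1)/2}^n\varpi+\frac8\gamma\int_n^N\varpi .$$
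The last integral is bounded by \eqref{e.star}, and we apply \eqref{e.slow} with $\e=\gamma/16$ to the other one.
\end{proof}

\subsection{Dominated splittings}\label{ss.domination}
Until the end of Section~\ref{s.basin}, $\omega$ is almost Dini, $f$ is $C^{1+\omega}$, and $\La$ is an attracting set with a dominated splitting $E\oplus F$. The bundle $F$ is the dominating one.

Using an adapted metric~\cite{Go}, we fix two small trapping neighborhoods $U,U_0$ of $\La$ with $\overline U\subset U_0$. Near $\overline{U_0}$ the bundle $E$ has a continuous invariant extension. There are also narrow, transverse, continuous cone fields $\cC^E$ and $\cC^F$ around the two bundles, strictly invariant under $Df^{-1}$ and $Df$ respectively.

We fix finitely many charts $(\pi^E,\pi^F)$ with values in $\RR^{\dim E}\times\RR^{\dim F}$. The level sets of $\pi^E$ are tangent to the interior of $\cC^F$, and those of $\pi^F$ to the interior of $\cC^E$. Let $\e_0$ be small and let $U_1$ be the closed $\e_0$-neighborhood of $\overline U$. For each $x\in U_1$, the ball $B(x,\e_0)$ lies in $U_0$ and in the domain of one of these charts, which we call a \emph{chart at $x$}. A \emph{segment} of length $L$ is a piece of orbit $(x_t)_{0\leq t\leq L}$ contained in $U_1$.

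Near $\overline{U_0}$, let $\psi$ be the logarithm of the Jacobian of $Df$ on $TM/E$. We extend it to $M$ with a smooth cut-off. For $x\in U_0$ and any plane $H\subset\cC^F(x)$ of dimension $\dim F$,
\begin{equation}\label{e.jac}
|\det Df^L|_H|\asymp e^{S_L\psi(x)},
\end{equation}
because the iterates of $H$ are uniformly transverse to $E$.

\begin{Lemma}
The function $s\mapsto\osc(\psi,e^{-s})$ satisfies \eqref{e.star}.
\end{Lemma}
\begin{proof}
For a large $T$, the map $Df^{-T}$ contracts distances between planes of $\cC^E$ by a factor $2$. Hence, for close points,
$$d(E(x),E(y))\leq\tfrac12\,d(E(f^Tx),E(f^Ty))+C\omega(d(x,y)).$$
If $d(x,y)\leq e^{-s}$, we can iterate this $\lfloor\gamma s\rfloor$ times, for a fixed $\gamma>0$, before the orbits are $e^{-s/2}$ apart. So $\osc(\psi,e^{-s})\leq C\omega(e^{-s/2})+C2^{-\gamma s}$, and \eqref{e.star} holds with the sequence $(2s_j)$.
\end{proof}

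From now on $\psi_n$, $\tau_n$ and $R_n$ refer to this function $\psi$.

\subsection{Probability measures}
Let $(\varphi_j)_{j\geq1}$ be $1$-Lipschitz functions, bounded by $1$, which span a dense subspace of $C^0(M)$. The Hilbertian norm $\|\mu\|^2:=\sum_j2^{-j}\mu(\varphi_j)^2$ induces the weak-$*$ topology on probabilities. It satisfies
$$\|m_{x,n}-m_{y,n}\|\leq\frac1n\sum_{i<n}d(f^ix,f^iy),\qquad\|m_{f^jx,n}-m_{x,n}\|\leq\frac{2j}n .$$

\begin{Lemma}\label{l.square}
Let $\nu$ be an invariant probability and $\delta>0$. If $\inf n_{k+1}/n_k>1$ and $\ell_k\asymp n_k$, then
$$\sum_k\nu\Big\{z:\max_{0\leq j\leq2n_k}\|m_{f^jz,\ell_k}-m_{z,\ell_k}\|\geq\delta\Big\}<\infty .$$
\end{Lemma}
\begin{proof}
After halving $\delta$, it is enough to test a bounded number of values of $j$ for each $k$. Let $\sigma$ be the spectral measure, on $[-\pi,\pi]$, of the vector-valued function $z\mapsto\delta_z$. For $j\leq2n_k$,
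\begin{align*}
\int\|m_{f^jz,\ell_k}-m_{z,\ell_k}\|^2d\nu
&=\int|e^{\mathrm iju}-1|^2\,\Big|\frac1{\ell_k}\sum_{t<\ell_k}e^{\mathrm itu}\Big|^2d\sigma(u)\\
&\leq C\int\min\Big(n_k|u|,\frac1{n_k|u|}\Big)^2d\sigma(u).
\end{align*}
The sum over $k$ of the last integrand is bounded uniformly in $u$. We conclude by Chebyshev's inequality.
\end{proof}

\subsection{Hyperbolic times}\label{ss.times}
We fix continuous functions $\phi^s,\phi^u$ on $M$ such that, for all $x\in U_0$, $n\geq0$ and $v\in\cC^F(x)$,
\begin{equation}\label{e.rates}
\|Df^n|_{E(x)}\|\leq Ce^{S_n\phi^s(x)},\qquad\|v\|\leq Ce^{S_n\phi^u(x)}\|Df^nv\| .
\end{equation}
The first bound extends to all vectors $v$ such that $Df^nv\in\cC^E$. Indeed, if $v=v^E+v^F$ with $v^E\in E$ and $v^F\in\cC^F$, the transversality of the cones gives $\|Df^nv\|\leq C\|Df^nv^E\|$.

\begin{Definition}
Let $\chi\in(0,1)$. An integer $c\geq0$ is a \emph{$\chi$-expanding time} of $x$ if
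$$S_j\phi^u(f^{c-j}x)\leq\chi^{-1}-\chi j\qquad\text{for }0\leq j\leq c .$$
It is a \emph{$\chi$-hyperbolic time} of a segment of length $L\geq c$ starting at $x$ if, in addition,
$$S_j\phi^s(f^cx)\leq\chi^{-1}-\chi j\qquad\text{for }0\leq j\leq L-c .$$
\end{Definition}
Both conditions become weaker when $\chi$ decreases. The next lemma is standard, see~\cite{ABV}.

\begin{Lemma}\label{l.plaque}
For each $\chi$ there are $r_0,C>0$ with the following property. Let $c$ be a $\chi$-hyperbolic time of a segment $(x_t)_{0\leq t\leq L}$, and take charts at $x_0$ and $x_L$. Then $f^c\{\pi^E=\pi^E(x_0)\}$ and $f^{c-L}\{\pi^F=\pi^F(x_L)\}$ contain discs $D^u$ and $D^s$ of radius $r_0$ centered at $x_c$, tangent to $\cC^F$ and $\cC^E$. Moreover
$$d(f^{t-c}z,x_t)\leq Ce^{-\chi|t-c|/2}d(z,x_c)$$
for $z\in D^u$ and $0\leq t\leq c$, and for $z\in D^s$ and $c\leq t\leq L$.
\end{Lemma}
\begin{proof}
Take $\e<\e_0$ with $\osc(\phi^u,\e)\leq\chi/2$. Follow a path of length $\ell$ from $x_c$ in the first submanifold. As long as its preimages stay $\e$-close to the segment, \eqref{e.rates} bounds the length of the $j$-th preimage by $Ce^{1/\chi}e^{-\chi j/2}\ell$. If $\ell$ is small, they therefore never reach distance $\e$. This gives $D^u$, and $D^s$ is obtained in the same way.
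\end{proof}

\begin{Lemma}\label{l.splice}
For each $\chi$ there are $\rho_0,C>0$ with the following property. Let $c,c'$ be $\chi$-hyperbolic times of segments $(x_t)$, $(y_t)$ of lengths $L,L'$, with $\rho:=d(x_c,y_{c'})\leq\rho_0$. Take charts at $x_0$ and $y_{L'}$. Then there is a piece of orbit $(z_t)$ of length $L''=c+L'-c'$ such that $\pi^E(z_0)=\pi^E(x_0)$, $\pi^F(z_{L''})=\pi^F(y_{L'})$ and
$$d(z_{c-j},x_{c-j})\leq C\rho e^{-\chi j/2},\qquad d(z_{c+j},y_{c'+j})\leq C\rho e^{-\chi j/2}$$
for $0\leq j\leq c$ and $0\leq j\leq L'-c'$ respectively.

Moreover there is $\e_1\in(0,\e_0)$ such that two pieces of orbit in $U_0$ coincide if they remain $\e_1$-close and have the same initial coordinate $\pi^E$ and the same final coordinate $\pi^F$.
\end{Lemma}
\begin{proof}
Take for $z_c$ the intersection of the disc $D^u$ at $x_c$ with the disc $D^s$ at $y_{c'}$. For the uniqueness, read the difference of the two orbits in exponential charts. It starts in $\cC^F$, and stays there because this cone field is strictly invariant. It ends in $\cC^E$, so it vanishes.
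\end{proof}

\subsection{Hyperbolic SRB measures}
Let $\cH$ be the set of ergodic probabilities $\nu$ on $\La$ such that
$$\nu(\phi^s)<0,\qquad\nu(\phi^u)<0,\qquad h_\nu(f)\geq\nu(\psi).$$
They are hyperbolic, and they are SRB measures by Ruelle's inequality~\cite{Ru}. The following is a large deviation lower bound in the manner of~\cite{Yo}.

\begin{Lemma}\label{l.lower}
Let $\nu\in\cH$, and let $Z_N\subset\La$ satisfy $\nu(Z_N)\to1$. For every $\e>0$,
$$\lim_{N\to\infty}\frac1N\log\Leb\{x:d_N(x,Z_N)<\e\}=0 .$$
\end{Lemma}
\begin{proof}
Take $\chi$ small. Keep only the points $z\in Z_N$ such that $S_N\psi(z)\leq N(\nu(\psi)+\e)$ and such that $0$ and $N$ are $\chi$-hyperbolic times of the segment of length $N$. By Birkhoff's theorem they have measure larger than $1/2$ for large $N$. By Katok's entropy formula~\cite[Theorem 1.1]{Ka}, they contain a set which is $2\e$-separated for $d_N$ and has at least $e^{N(h_\nu(f)-\e')}$ elements, where $\e'\to0$ with $\e$.

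Let $z$ be one of these points, and let $\e$ be small. By Lemma~\ref{l.plaque} there is a disc through $z$, tangent to $\cC^E$ and of radius independent of $N$, whose points $z'$ satisfy $d_N(z,z')<\e/2$. The time $N$ is $\chi/2$-hyperbolic for each $z'$. So the level set of $\pi^E$ through $z'$ contains a subset of the $d_N$-ball of radius $\e/2$ at $z'$ whose $N$-th image is a disc of radius independent of $N$. By \eqref{e.jac} and Fubini's theorem, the $d_N$-ball of radius $\e$ at $z$ has volume at least
$$C_\e^{-1}\exp\big(-S_N\psi(z)-N\osc(\psi,\e)\big).$$
These balls are disjoint. Hence the lower limit in the statement is at least $-\e-\e'-\osc(\psi,\e)$. It is non-positive and non-decreasing in $\e$, so it is zero.
\end{proof}

\begin{Lemma}\label{l.match}
For each $\nu\in\cH$ there is $\chi_\nu>0$ with the following properties.
\begin{enumerate}
\item The points $z$ such that $S_j\phi^u(f^{-j}z)\leq\chi_\nu^{-1}-\chi_\nu j$ for all $j\geq0$ have $\nu$-measure larger than $3/4$.
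\item For each $\rho>0$ there are $r,\theta\in(0,\frac1{10})$ such that the following holds for large $n$. Consider two segments of length $n$ starting at $x$ and $y$, with $m_{x,n}$ and $m_{y,n}$ within $4r$ of $\nu$. Then there are at least $\theta n^2$ pairs $(c,c')\in[\frac n{10},\frac{9n}{10}]^2$ of $\chi_\nu$-hyperbolic times of these segments with $d(x_c,y_{c'})\leq\rho$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The first item follows from Birkhoff's theorem. For the second, take $\chi_0>0$ with $\nu(\phi^s),\nu(\phi^u)<-2\chi_0$. For a large $T$, the function
$$\varphi:=\big(\tfrac1TS_T\phi^s+2\chi_0\big)^++\big(\tfrac1TS_T\phi^u+2\chi_0\big)^+$$
satisfies $\nu(\varphi)<\chi_0/100$. If $r$ is small, then $S_n\varphi(x)\leq\chi_0n/100$. By the maximal inequality, at most $n/50$ times are an endpoint of a subinterval of $[0,n]$ on which the average of $\varphi$ exceeds $\chi_0$. Birkhoff sums of $\phi^*$ and of $\frac1TS_T\phi^*$ differ by a bounded amount. So the other times are $\chi_\nu$-hyperbolic, for a small $\chi_\nu$ depending on $\chi_0$ and $T$. Thus each segment has at least $0.77n$ hyperbolic times in $[\frac n{10},\frac{9n}{10}]$.

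Take a partition of $M$ into $q$ sets of diameter less than $\rho$ with $\nu$-null boundaries. For small $r$, the measures $m_{x,n}$ and $m_{y,n}$ are $0.1$-close in total variation on this partition. Let $a_P,b_P$ be the numbers of the above times that the two segments spend in the atom $P$. Then $\sum_P\min(a_P,b_P)\geq0.4n$, so $\sum_Pa_Pb_P\geq(0.4n)^2/q$.
\end{proof}

\subsection{Limit measures in class $C^1$}
We use the following results of~\cite[Theorem C, Corollary 2.15 and Appendix A]{CYZ}.

\begin{Theorem}\label{t.CYZ}
Let $f$ be a $C^1$ diffeomorphism and $\La$ an attracting set with a dominated splitting $E\oplus F$. For Lebesgue almost every $x$ in the basin and every $\mu\in\cM(x)$,
$$h_\mu(f)\geq\int\log|\det Df|_F|\,d\mu .$$
If $F$ is uniformly expanded, almost every ergodic component of $\mu$ satisfies the same inequality.
\end{Theorem}

\section{Volume estimate for exchanges of orbits}\label{s.exchange}
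Fix $\chi\in(0,1)$ and let $\gamma=\chi/4$. Consider two segments $(x_t)$ and $(y_t)$ of lengths $L$ and $L'$. A pair $(c,c')$ is a \emph{$(\chi,\rho)$-junction} if $c,c'$ are $\chi$-hyperbolic times of these segments and $d(x_c,y_{c'})\leq\rho$. A pair of points $(\hat x,\hat y)$ is an \emph{exchange at $(c,c')$} if
\begin{align*}
d(f^{c-j}\hat x,x_{c-j})&\leq e^{-\gamma j}\quad\text{for }0\leq j\leq c,\\
d(f^{c+j}\hat x,y_{c'+j})&\leq e^{-\gamma j}\quad\text{for }0\leq j\leq L'-c',
\end{align*}
and if $\hat y$ satisfies the same conditions with the two segments interchanged.

Given a scale $n$, we work with the measures
$$\Leb_t:=e^{S_t(\psi-\psi_n)}\Leb,\qquad t\geq0 .$$
The density removes the distortion due to the remote past, and it varies slowly with $t$:
\begin{equation}\label{e.tilt}
e^{-\tau_n}\Leb_t\leq\Leb_{t'}\leq e^{\tau_n}\Leb_t\qquad\text{if }|t-t'|\leq2n .
\end{equation}

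\begin{Theorem}\label{t.exchange}
There are $\rho_1,C>0$ with the following property. Let $n\geq1$, $t,t'\geq0$, $\theta>0$ and $J\subset[t,t+n]\times[t',t'+n]$. Let $X,\widehat X\subset M\times M$ be Borel sets such that, for each $(x,y)\in X$:
\begin{itemize}
\item the orbits of $x$ and $y$ of lengths $t+n$ and $t'+n$ are segments, and at least $\theta n^2$ pairs of $J$ are $(\chi,\rho_1)$-junctions for them;
\item all their exchanges at pairs of $J$ belong to $\widehat X$.
\end{itemize}
Then the measure $\mm:=\Leb_t\times\Leb_{t'}$ satisfies $\mm(X)\leq C\theta^{-1}\mm(\widehat X)$.
\end{Theorem}

The rest of this section proves this theorem. No constant depends on $n$, $t$ or $t'$.

\subsection{Preliminary choices}
\paragraph{Choice of $\rho_2$ and $\rho_1$.}
Take $\rho_2$ so small that Lemma~\ref{l.splice} applies to $(\chi/2,\rho_2)$-junctions with errors at most $\frac{\e_1}{10}e^{-\gamma j}$. Take $\e_2\leq\rho_2/8$ such that $\osc(\phi^s,2\e_2)$ and $\osc(\phi^u,2\e_2)$ are at most $\chi/2$. Then take $\rho_1\leq\rho_2/2$ so that the errors are at most $\e_2$ for $(\chi,\rho_1)$-junctions.

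\paragraph{Charts.}
We split $X$ into a bounded number of pieces. We may thus assume that the charts at the four endpoints are the same for all elements of $X$. The \emph{boundary data} of a piece of orbit are its initial coordinate $\pi^E$ and its final coordinate $\pi^F$.

\paragraph{Synchronization.}
Fix one of the $2n+1$ possible values of $c-c'$. We shift the indices of the second segment so that the corresponding pairs of $J$ become $(c,c)$. Here $c$ ranges over a set $I$ contained in an interval of length $n$. Let $X_c\subset X'_c\subset X$ be the sets on which $(c,c)$ is a $(\chi,\rho_1)$-junction, respectively a $(\chi/2,\rho_2)$-junction. It is enough to prove
\begin{equation}\label{e.goal}
\sum_{c\in I}\mm(X_c)\leq Cn\,\mm(\widehat X).
\end{equation}
Indeed, summing \eqref{e.goal} over all the shifts gives $\theta n^2\mm(X)\leq Cn^2\mm(\widehat X)$.

\subsection{The exchange maps}
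For $\xi\in X'_c$, two applications of Lemma~\ref{l.splice} give an exchange $\Theta_c\xi\in\widehat X$. Its boundary data are those of $\xi$, with the two final coordinates interchanged. The uniqueness in that lemma shows that $\Theta_c$ is injective on $X'_c$.

For a pair $\xi$ of pieces of orbit, let $\Sigma(\xi)$ be the sum of the two Birkhoff sums of $\psi_n$ along them.

\begin{Lemma}\label{l.jacobian}
The Jacobian of $\Theta_c$ with respect to $\mm$ is comparable to $e^{\Sigma(\xi)-\Sigma(\Theta_c\xi)}$.
\end{Lemma}
\begin{proof}
By \eqref{e.jac}, the map $z\mapsto(\pi^E(z),\pi^F(f^Lz))$ is a local diffeomorphism whose Jacobian is comparable to $e^{S_L\psi(z)}$. So in the coordinates given by the boundary data, $\Leb_L$ has a density comparable to $e^{-S_L\psi_n}$. In these coordinates $\Theta_c$ is locally the restriction of a permutation of the variables, again by uniqueness. The lengths of the first orbit before and after the exchange lie in $[t,t+2n]$, and those of the second lie in $[t',t'+2n]$. We conclude with \eqref{e.tilt}.
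\end{proof}

This Jacobian may be unbounded. The next lemma says that exchanges at distant times interact weakly.

\begin{Lemma}\label{l.square2}
Let $a,c\in I$, $\xi\in X_a$ and $\xi'\in X_c$ satisfy $\Theta_a\xi=\Theta_c\xi'$. Then $\xi\in X'_c$ and
$$\big|\Sigma(\Theta_a\xi)+\Sigma(\Theta_c\xi)-\Sigma(\xi)-\Sigma(\xi')\big|\leq R_n(|a-c|).$$
\end{Lemma}
\begin{proof}
We first prove that
\begin{equation}\label{e.commute}
\xi\in X'_c,\qquad\xi'\in X'_a,\qquad\Theta_c\xi=\Theta_a\xi' .
\end{equation}
This statement is symmetric, so we may assume $a\leq c$. Cut the segments at the times $a$ and $c$, and write $\xi=(x^1x^2x^3,\;y^1y^2y^3)$. Then $\Theta_a\xi$ is $\e_2$-close to $(x^1y^2y^3,\;y^1x^2x^3)$. Hence $\xi'$ is $2\e_2$-close to $(x^1y^2x^3,\;y^1x^2y^3)$.

The two points of $\xi$ at time $c$ are thus within $\rho_1+4\e_2\leq\rho_2$ of each other. The inequalities which say that $c$ is hyperbolic for $\xi'$ pass to the pieces $x^2,y^2,x^3,y^3$, with $\chi j$ replaced by $\chi j/2$. On $x^1$ and $y^1$ we add the inequalities which say that $a$ is hyperbolic for $\xi$. This shows that $c$ is $\chi/2$-hyperbolic for both segments of $\xi$. So $\xi\in X'_c$, and in the same way $\xi'\in X'_a$.

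Both $\Theta_c\xi$ and $\Theta_a\xi'$ are $\e_1/2$-close to $(x^1x^2y^3,\;y^1y^2x^3)$, and they have the same boundary data. They are therefore equal, which proves \eqref{e.commute}.

The quantity to be estimated can now be written in two ways:
\begin{multline*}
[\Sigma(\Theta_a\xi)-\Sigma(\xi)]+[\Sigma(\Theta_a\xi')-\Sigma(\xi')]\\
=[\Sigma(\Theta_c\xi)-\Sigma(\xi)]+[\Sigma(\Theta_c\xi')-\Sigma(\xi')].
\end{multline*}
By the first expression, the terms at a given time $s$ contribute at most $4\osc(\psi_n,e^{-\gamma|s-a|})$. By the second one, the same bound holds with $c$ in place of $a$. The integer $i=\max(|s-a|,|s-c|)$ is at least $|a-c|/2$, and it takes each value at most twice. Summing over $s$ gives $R_n(|a-c|)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.exchange}}
For $c\in I$, define a function $u_c$ on $\widehat X$ by
$$u_c(\Theta_c\xi):=e^{\Sigma(\Theta_c\xi)-\Sigma(\xi)}\quad\text{for }\xi\in X_c,$$
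and $u_c:=0$ outside $\Theta_c(X_c)$. Lemma~\ref{l.jacobian} gives
$$\int u_c\,d\mm\asymp\mm(X_c),\qquad\int u_au_c\,d\mm\asymp\int_{X_a}u_c(\Theta_a\xi)\,d\mm(\xi).$$
If $u_c(\Theta_a\xi)\neq0$, then $\Theta_a\xi=\Theta_c\xi'$ for some $\xi'\in X_c$. By Lemma~\ref{l.square2}, we have $\xi\in X'_c$ and
$$u_c(\Theta_a\xi)=e^{\Sigma(\Theta_a\xi)-\Sigma(\xi')}\leq e^{R_n(|a-c|)}\,e^{\Sigma(\xi)-\Sigma(\Theta_c\xi)} .$$
The last factor is comparable to the Jacobian of the injective map $\Theta_c\colon X'_c\to\widehat X$. With Lemma~\ref{l.approx}, we get
$$\int u_au_c\,d\mm\leq C\Big(\frac n{|a-c|+1}\Big)^{1/2}\mm(\widehat X).$$
The sum over $a,c\in I$ is at most $Cn^2\mm(\widehat X)$. By the Cauchy--Schwarz inequality,
$$\Big(\sum_c\mm(X_c)\Big)^2\leq C\,\mm(\widehat X)\int\Big(\sum_cu_c\Big)^2d\mm\leq Cn^2\,\mm(\widehat X)^2 .$$
This is \eqref{e.goal}.\qed

\section{Basins of hyperbolic SRB measures}\label{s.basin}
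This section proves that an orbit which often imitates a measure $\nu\in\cH$ for a long time is almost surely in its basin.

\begin{Theorem}\label{t.basin}
For any $\nu\in\cH$ and $\chi\in(0,\chi_\nu]$ there is $r>0$ with the following property. Lebesgue almost every $x\in U$ such that
\begin{equation}\label{e.visit}
\liminf_{n\to\infty}\;\limsup_{N\to\infty}\frac1N\#\Big\{t<N:\ t\text{ is $\chi$-expanding for }x,\ \|m_{f^tx,n}-\nu\|<\frac r2\Big\}>0
\end{equation}
belongs to the basin of $\nu$.
\end{Theorem}

\subsection{Preliminary choices}
\paragraph{Constants and scales.}
We apply Theorem~\ref{t.exchange} with $\chi/2$ and get $\gamma$ and $\rho_1$. Lemma~\ref{l.match} associates $r$ and $\theta$ to $\rho_1$. Take $n_0\geq2/r$ and define
$$\ell_k:=\lfloor rn_{k-1}\rfloor,\qquad n_k:=n_{k-1}+\ell_k .$$
Fix $\delta\in(0,r/2]$. Then fix $\rho\leq\min(\delta/20,\e_0)$ with $\osc(\phi^u,\rho)\leq\chi/2$. Constants may depend on these choices, but not on $k$. We only consider large $k$, and we abbreviate $n=n_k$, $\ell=\ell_k$, $L=2n_k$, $\tau=\tau_{n_k}$. The measures $\Leb_t$ are those of the scale $n$.

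\paragraph{Three events.}
Among the points $x\in U$ for which $t$ is a $\chi$-expanding time, we define
\begin{align*}
G_k(t)&:=\{x:\ \|m_{f^tx,\ell}-\nu\|\leq\delta/4,\quad\|m_{f^tx,n}-\nu\|\leq r\},\\
A_k(t)&:=\{x:\ \|m_{f^tx,n-\ell}-\nu\|\leq r,\quad\|m_{f^{t+n-\ell}x,\ell}-\nu\|\geq\delta\}.
\end{align*}
The first set describes the typical behavior for $\nu$, and the second one a departure from it. Oscillation is described by
$$B_k(t):=\Big\{x\in M:\ \max_{0\leq j\leq L-\ell}\|m_{f^{t+j}x,\ell}-m_{f^tx,\ell}\|\geq\delta/2\Big\}.$$
We use the cut-off function $\widetilde G_t:=\big(1-\rho^{-1}d_{t+L}(\cdot,G_k(t))\big)^+$, and we define $\widetilde A_t$ and $\widetilde B_t$ in the same way.

\paragraph{Weights.}
A continuous function $W>0$ on $M$ is a \emph{weight at time $t$} if
$$|\log W(x)-\log W(y)|\leq4/\rho$$
whenever $d(f^sx,f^sy)\leq e^{-\gamma(t-s)}$ for all $0\leq s<t$. Weights play the role of a conditioning on the past. We set
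$$p_k:=\sup\Big\{\frac{\Leb_t(W\widetilde A_t)}{\Leb_t(W)}:\ t\geq0,\ W\text{ a weight at time }t\Big\}\in[0,1].$$

\subsection{Departures produce oscillations}
\begin{Lemma}\label{l.compare}
There is $C_0\geq1$ such that, for all large $k$, all $t\geq 0$ and all weights $W$ at time $t$,
$$p_k\Leb_t(W\widetilde G_t)\leq C_0\Leb_t(W\widetilde B_t).$$
\end{Lemma}
\begin{proof}
Let $W'$ be a weight at a time $t'$, and let $J=(t,t')+[\frac n{10},\frac{9n}{10}]^2$. Consider $x,y$ with $\widetilde G_t(x)>0$ and $\widetilde A_{t'}(y)>0$. Their orbits of lengths $t+n$ and $t'+n$ are segments, for which $t$ and $t'$ are expanding times with constant $\chi^{-1}$ and rate $\chi/2$. The measures $m_{f^tx,n}$ and $m_{f^{t'}y,n}$ are within $4r$ of $\nu$. By Lemma~\ref{l.match}, the set $J$ therefore contains at least $\theta n^2$ $(\chi/2,\rho_1)$-junctions.

Let $(\hat x,\hat y)$ be an exchange at $(c,c')\in J$. Since $\ell\leq n/10$, the orbit of $\hat x$ follows $x$ during $[t,t+\ell)$. Later, and before time $t+L$, it follows the last $\ell$ iterates of the segment of $y$. The errors have a bounded sum. So the empirical measures of $\hat x$ on these two windows are at distance at least
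$$(\delta-\rho)-(\delta/4+\rho)-C/\ell\geq\delta/2 .$$
Hence $\hat x\in B_k(t)$. Also $W(\hat x)W'(\hat y)\geq e^{-8/\rho}W(x)W'(y)$, because $c\geq t$ and $c'\geq t'$.

For each $\lambda>0$ we can now apply Theorem~\ref{t.exchange} to
\begin{align*}
X&=\{(x,y):\ \widetilde G_t(x)\widetilde A_{t'}(y)>0,\ \ W(x)W'(y)>\lambda\},\\
\widehat X&=\{(x,y):\ x\in B_k(t),\ \ W(x)W'(y)>e^{-8/\rho}\lambda\}.
\end{align*}
Integrating over $\lambda$ gives
$$\Leb_t(W\widetilde G_t)\,\Leb_{t'}(W'\widetilde A_{t'})\leq C_0\Leb_t(W\widetilde B_t)\,\Leb_{t'}(W').$$
It remains to take the supremum over $t'$ and $W'$.
\end{proof}

Inequalities of this form can be iterated.

\begin{Lemma}\label{l.moment}
Let $(w_t)_{t\geq0}$ be positive functions such that $\log w_t$ is $2/\rho$-Lipschitz for $d_{t+L}$. Assume that $\Leb_t(Ww_t)\leq e^\beta\Leb_t(W)$ for every $t$ and every weight $W$ at time $t$. Then for all $i\geq1$,
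$$\int\prod_{t<iL}w_t^{1/L}\,d\Leb\leq e^{i(\beta+4\tau)} .$$
\end{Lemma}
\begin{proof}
Fix $0\leq s<L$. The product $W_j:=w_sw_{s+L}\cdots w_{s+(j-1)L}$ is a weight at time $s+jL$, since $\frac2\rho\sum_{h\geq0}e^{-\gamma hL}\leq\frac4\rho$. By \eqref{e.tilt},
$$\Leb_{s+(j+1)L}(W_{j+1})\leq e^{\tau+\beta}\Leb_{s+jL}(W_j).$$
Moreover $\Leb_s(1)\leq e^\tau$ and $\Leb\leq e^{(i+1)\tau}\Leb_{s+iL}$. Hence $\Leb(W_i)\leq e^{i(\beta+4\tau)}$. H\"older's inequality over the $L$ values of $s$ gives the result.
\end{proof}

\begin{Proposition}\label{p.sum}
The series $\sum_kp_k$ converges.
\end{Proposition}
\begin{proof}
Let $\kappa=p_k/(2C_0)$ and $w_t:=(1+\kappa\widetilde G_t)(1-\frac12\widetilde B_t)$. By Lemma~\ref{l.compare}, we can apply Lemma~\ref{l.moment} with $\beta=0$. For $N=iL$ this gives
\begin{equation}\label{e.upper}
\int\exp\Big(\frac1L\sum_{t<N}\log w_t\Big)d\Leb\leq e^{4\tau N/L}.
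\end{equation}

Define $B'_k$ as $B_k(0)$, with $\delta/4$ in place of $\delta/2$. Consider the points $z\in\La$ such that
$$\#\{t<N:z\in G_k(t)\}\geq\frac N2,\qquad\#\{t<N:f^tz\in B'_k\}\leq N(\nu(B'_k)+2^{-k}).$$
For large $k$, their $\nu$-measure tends to $1$ as $N\to\infty$, by Birkhoff's theorem and the first item of Lemma~\ref{l.match}.

Let $z$ be such a point and let $d_{N+L}(x,z)<\rho/2$. Then $\widetilde G_t(x)\geq1/2$ when $z\in G_k(t)$, and $\widetilde B_t(x)=0$ when $f^tz\notin B'_k$. Therefore
$$\sum_{t<N}\log w_t(x)\geq N\big(\kappa/8-\nu(B'_k)-2^{-k}\big).$$
By Lemma~\ref{l.lower} these points $x$ have volume $e^{-o(N)}$. Comparing with \eqref{e.upper}, we obtain
$$\frac{p_k}{16C_0}\leq\nu(B'_k)+2^{-k}+4\tau_{n_k}.$$
The right-hand side is summable by Lemmas~\ref{l.square} and~\ref{l.approx}.
\end{proof}

\subsection{Frequency of departures}
\begin{Proposition}\label{p.freq}
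Lebesgue almost every $x$ belongs to only finitely many sets $A_k(0)$, and satisfies
$$\lim_{k_0\to\infty}\;\limsup_{N\to\infty}\frac1N\sum_{k\geq k_0,\;2n_k\leq N}\#\{t<N:x\in A_k(t)\}=0 .$$
\end{Proposition}
\begin{proof}
The first assertion follows from $\Leb(A_k(0))\leq p_k$. For the second one, let $\bar p_k=p_k+4\tau_{n_k}$, $L_k=2n_k$, and
$$Y_{k,i}(x):=L_k^{-1}\#\{t<2^iL_k:x\in A_k(t)\}.$$
Lemma~\ref{l.moment}, with $w_t=1+\widetilde A_t$ and $\beta=p_k$, gives $\Leb(2^{Y_{k,i}})\leq\exp(2^i\bar p_k)$. Fix $\e>0$ and let $y=2^{i+1}\bar p_k+\e2^{i/2}$. Markov's inequality yields
$$\Leb\{Y_{k,i}>y\}\leq\frac{\exp(2^i\bar p_k)-1}{2^y-1}\leq C_\e\,\bar p_k\,2^i\,2^{-\e2^{i/2}} .$$
This is summable over $k$ and $i\geq0$. So almost surely $Y_{k,i}\leq y$ for all large $k$ and all $i$.

Given $N\geq L_k$, choose $i$ with $N\leq2^iL_k<2N$. Then
$$\#\{t<N:x\in A_k(t)\}\leq4\bar p_kN+\e\sqrt{2NL_k}.$$
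The $L_k$ grow geometrically. So for large $k_0$ the upper limit in the statement is at most $4\sum_{k\geq k_0}\bar p_k+C\e$. We let $k_0\to\infty$, and then $\e\to0$ along a sequence.
\end{proof}

\subsection{Proof of Theorem~\ref{t.basin}}
The scales $n_k$ do not depend on $\delta$. Let $x$ satisfy \eqref{e.visit}, and satisfy Proposition~\ref{p.freq} for each $\delta=2^{-j}r$, $j\geq1$.

\begin{Claim}
There are infinitely many $k$ such that $\|m_{x,n_k}-\nu\|\leq r$.
\end{Claim}
\begin{proof}
We use $\delta=r/2$, and write $N'=\lceil16/r\rceil N$. Take $k_0$ large. By \eqref{e.visit} and Proposition~\ref{p.freq}, for infinitely many $N$ there is a $\chi$-expanding time $t<N$ such that:
\begin{itemize}
\item $\|m_{f^tx,n_{k_0}}-\nu\|<r/2$;
\item $x\notin A_k(t)$ for all $k\geq k_0$ with $2n_k\leq N'$.
\end{itemize}
By induction and convexity, $\|m_{f^tx,n_k}-\nu\|<r/2$ for all these $k$. The largest of them satisfies $n_k\geq N'/4$. For this one, $\|m_{x,n_k}-m_{f^tx,n_k}\|\leq2t/n_k\leq r/2$.
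\end{proof}

Now take any $\delta=2^{-j}r$. For large $k$ we have $x\notin A_k(0)$, and $0$ is always an expanding time. So if $m_{x,n_{k-1}}$ is within $r$ of $\nu$, the empirical measure of the window $[n_{k-1},n_k)$ is within $\delta$ of $\nu$. In particular $m_{x,n_k}$ is again within $r$ of $\nu$. The Claim starts this induction, and we get $\limsup_k\|m_{x,n_k}-\nu\|\leq\delta$. Hence $m_{x,n_k}\to\nu$.

Since $n_k\leq2n_{k-1}$, any $\mu\in\cM(x)$ satisfies $\mu\leq2\nu$. As $\nu$ is ergodic, $\mu=\nu$.\qed

\section{Existence of the center exponent: Proofs of Theorems~\ref{t.A} and~\ref{t.C}}\label{s.proofs}
We first restate Theorem~\ref{t.basin} without reference to a particular measure.

\begin{Corollary}\label{c.capture}
In the setting of Sections~\ref{ss.domination} and~\ref{ss.times}, fix $\chi\in(0,1)$. Lebesgue almost every $x\in U$ has the following property. Let $\mu'$ be a limit of the measures
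$$\frac1N\sum_{t<N,\ t\ \chi\text{-expanding}}\delta_{f^tx}.$$
If the union of the basins of the measures of $\cH$ is not $\mu'$-null, then $x$ is in the basin of a physical measure which belongs to $\cH$.
\end{Corollary}
\begin{proof}
For $\nu\in\cH$, let $r(\nu)$ be given by Theorem~\ref{t.basin} for $\min(\chi,\chi_\nu)$. Countably many open balls $V_j=B(\nu_j,r(\nu_j)/2)$ cover $\cH$. For some $j$, the points $z$ such that $m_{z,n}$ converges to an element of $V_j$ have positive $\mu'$-measure. Hence $\liminf_n\mu'\{z:m_{z,n}\in V_j\}>0$. These sets are open, so $x$ satisfies \eqref{e.visit} for $\nu_j$. It remains to discard the exceptional sets of the $\nu_j$, and the basins of those $\nu_j$ which are not physical.
\end{proof}

It is enough to prove both theorems for points of $U$. We may also assume that the strong bundles are non-trivial. Otherwise we multiply $f$ by a linear Anosov map of $\TT^2$ with strong rates, and project the conclusion.

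\subsection{Proof of Theorem~\ref{t.C}}
Take $E=E^{cs}$ and $F=E^{uu}$. For any $T\geq1$, the bounds \eqref{e.rates} hold with $\phi^s=\frac1T\log\|Df^T|_E\|$ and with a constant function $\phi^u=-\chi$. Let $\cH_T$ be the corresponding set of measures. All times are $\chi$-expanding, so the measures $\mu'$ of Corollary~\ref{c.capture} are the elements of $\cM(x)$.

Let $x$ be typical and let $\mu$ be as in the statement. By Theorem~\ref{t.CYZ} and Kingman's theorem, almost every ergodic component of $\mu$ with negative exponents along $E$ belongs to some $\cH_T$. So Corollary~\ref{c.capture} applies for some $T$. Then $m_{x,n}$ converges to a physical measure of $\cH_T$, which must be $\mu$.\qed

\subsection{Proof of Theorem~\ref{t.A}}
Let $\phi^c$ be the logarithm of the norm of $Df$ on the line bundle $E^{cs}/E^{ss}$. It is continuous near $\La$, and the domination gives
$$\log\|Df^n|_{E^{cs}(x)}\|=S_n\phi^c(x)+O(1).$$
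Consider a typical point $x$. Suppose first that some $\mu\in\cM(x)$ has a set of positive measure of ergodic components with negative center exponent. The previous proof then gives the first alternative of the theorem.

From now on, almost all components of all $\mu\in\cM(x)$ have non-negative center exponent. We take $E=E^{ss}$ and $F=E^c\oplus E^{uu}$. The bounds \eqref{e.rates} hold with a negative constant $\phi^s$ and with $\phi^u=-\phi^c$. Ruelle's inequality gives $h_\nu(f)\leq\nu(\psi)$ for almost every component $\nu$ of $\mu$, whereas $h_\mu(f)\geq\mu(\psi)$ by Theorem~\ref{t.CYZ}. So equality holds for almost every component. Thus $\mu$ is an SRB measure, and its components with positive center exponent belong to $\cH$.

If $\mu(\phi^c)=0$ for all $\mu\in\cM(x)$, we get the second alternative. Otherwise $m_{x,N_i}\to\mu$ for some sequence $(N_i)$, with $\mu(\phi^c)>2\chi$ for some rational $\chi\in(0,1)$. By Pliss' lemma~\cite{Pl}, a definite proportion of the times $t<N_i$ are $\chi$-expanding. Along a subsequence they define a non-zero limit measure $\mu'\leq\mu$.

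For $\mu'$-almost every $z$, we have $S_j\phi^c(f^{-j}z)\geq\chi j-\chi^{-1}$ for all $j\geq0$. So the ergodic component of $z$ has a positive center exponent and belongs to $\cH$. Corollary~\ref{c.capture} gives the first alternative.\qed

\section{An example without center exponent: Proof of Theorem~\ref{t.B}}\label{s.example}
Let $\omega$ be as in Theorem~\ref{t.B} and let $\varpi(s)=\omega(e^{-s})$. The main step is one-dimensional.

\begin{Proposition}\label{p.circle}
There is a $C^{1+\omega}$ covering map $g$ of $\TT=\RR/\mathbb Z$, of degree at least $2$ and with $g'>0$, such that $\frac1n\log(g^n)'$ has no limit at Lebesgue almost every point.
\end{Proposition}

The map has a neutral fixed point. An excursion of length about $n_l$ near this point has probability about $1/n_{l+1}$ at each step of the first $n_l$ iterates. Later in the orbit, its probability is usually smaller by a large factor $\Gamma_l$. We arrange that early excursions occur at infinitely many scales, while the late ones take up little time.

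\subsection{Choice of the scales}
For an integer $K\geq2$, let $\eta_K(s):=K^{-1}\min(\varpi(Ks),1/s)$.

\begin{Claim}
The function $\eta_K$ does not satisfy \eqref{e.star}.
\end{Claim}
\begin{proof}
Assume that it does, with integrals bounded by $C$. If $s\varpi(Ks)\geq D>1$, the integral of $\eta_K$ over $[s/D,s]$ is $K^{-1}\log D$. For fixed $D$ and large $s$, this integral is at most $2C$. So $s\varpi(Ks)$ is bounded, and $\varpi(Ks)=O(\eta_K(s))$. Then $\varpi$ satisfies \eqref{e.star}, a contradiction.
\end{proof}

We build integers $4=n_0<n_1<\cdots$ in stages $K=2,3,\dots$ During stage $K$, we choose each $n_{l+1}$ so that
$$\log\Gamma_l:=\sum_{n_l<t\leq n_{l+1}}\eta_K(t)\in[K,K+1],$$
and we set $\eta:=\eta_K$ on $(n_l,n_{l+1}]$. The stage ends when the sum of its ratios $n_l/n_{l+1}$ reaches $[1,2]$. By the Claim, $\eta_K$ is not integrable and every stage ends. We also set $\eta:=\eta_2$ on $(0,n_0]$.

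The function $\eta$ is non-increasing, and $t\eta(t)$ is at most $1/2$ and tends to $0$. For each $C$ we have $\eta(t)\leq\varpi(Ct)$ for large $t$. From $\log\Gamma_l\geq2$ we get $n_{l+1}\geq50n_l$ and $\eta(n_l+1)\geq2/n_{l+1}$. Hence
\begin{equation}\label{e.geom}
\eta(n_{l+1}+1)\leq\tfrac14\,\eta(n_l+1).
\end{equation}
Let $\cL:=\{l:n_{l+1}\leq n_l^{3/2}\}$. The ratios $n_l/n_{l+1}$ are summable over the other indices, so
\begin{equation}\label{e.series}
\sum_{l\in\cL}\frac{n_l}{n_{l+1}}=\infty,\qquad\sum_{l\in\cL}\frac{n_l}{n_{l+1}\Gamma_l}<\infty .
\end{equation}

\subsection{A probability on dyadic numbers}
Take a smooth non-zero function $\beta\geq0$ supported in $[\frac12,1]$, and set
$$w(R):=R^{-5/2}+\sum_{l\in\cL}\frac{\beta(R/n_l)}{n_ln_{l+1}},\qquad R\geq1 .$$
Then $w(R)=O(R^{-2})$ and $w(R+1)-w(R)=O(R^{-3})$. For integers $R$, let $\vartheta(R):=\log(w(R)/w(R+1))$, and interpolate linearly. The function $\vartheta$ is Lipschitz and $\vartheta(R)=O(R^{-1/2})$.

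For $q\in\TT$, let $\varrho(q):=-\log_2d(q,0)$. Given a parameter $a>0$, define
$$\varsigma(q):=\min\big(1,(3-\varrho(q))^+\big),\qquad\Phi(q):=\vartheta(\varrho(q))+a\,\varsigma(q).$$
Both functions are continuous and vanish at $0$. Let $Q$ be the set of dyadic numbers in $(0,1)$. For $q\in Q$, let $|q|$ be the number of its binary digits, and
$$p_0(q):=\exp\Big(-\sum_{0\leq j<|q|}\Phi(2^jq)\Big).$$

Split the expansion of $q$ into maximal runs of equal digits. Their lengths $R_1,\dots,R_k$ determine $q$. Along a run of length $R$, the number $\varrho(2^jq)$ takes the values $R+s,\dots,1+s$ for some $s\in[0,1]$. So this run contributes to $p_0(q)$ a factor between $C^{-1}e^{-2a}w(R)$ and $\bar w(R):=Ce^{-a}w(R)$.

For large $a$ we have $\sum_R\bar w(R)\leq\frac1{10}$ and $\bar w(R)\leq\frac1{2R}$. The sum $\sum_qp_0(q)$ is then continuous in $a$ and tends to $0$ as $a\to\infty$. We fix a large $a$ for which it equals $1/D$, with $D$ an integer. Thus $p:=Dp_0$ is a probability on $Q$.

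\begin{Lemma}\label{l.law}
\begin{enumerate}
\item For $l\in\cL$, we have $\pi_l:=p\{|q|\geq n_l/2\}\leq C/n_{l+1}$.
\item For large $l\in\cL$, we have $p\{2^{-R}:n_l/2\leq R\leq n_l\}\geq C^{-1}/n_{l+1}$.
\item The sum of $p(q)|q|$ over the $q$ with $|q|\notin\bigcup_{l\in\cL}[n_l/2,2n_l]$ is finite.
\item The function $-\log p_0$ is $p$-integrable, and $-\log p_0(q)\geq\log(2|q|)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $R$ be the length of the longest run of $q$. If $R<|q|/2$ and $q$ has $k$ runs, two of them have length at least $|q|/2k$. Therefore
$$p\{|q|\geq n,\ R<|q|/2\}\leq C\sum_kk^22^{-k}(k/n)^2\leq Cn^{-2}.$$
These numbers $q$ satisfy the bounds required in items 1 and 3. For the others, we use that the longest run equals $R$ with probability at most $Cw(R)$. Item 1 follows from $\sum_{R\geq n_l/4}w(R)\leq Cn_l^{-3/2}+C/n_{l+1}$. In item 3, the length $R\geq|q|/2$ lies in no interval $[n_l/2,n_l]$ with $l\in\cL$, so $w(R)=R^{-5/2}$.

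Item 2 follows from $p(2^{-R})\asymp w(R)$. Finally, $p_0(q)\leq\prod_i(2R_i)^{-1}\leq(2|q|)^{-1}$ and $-\log p_0(q)\leq C\sum_i(1+\log R_i)$, which gives item 4.
\end{proof}

\subsection{A measure on the circle}
\paragraph{Words.}
Let $b=D+2$ and $T(x)=bx$ on $\TT$. In base $b$, we call $0$ and $b-1$ the \emph{outer} digits and the $D$ others the \emph{inner} digits. A \emph{word} $\sigma$ is a possibly empty string of outer digits followed by one inner digit. Replacing its non-zero digits by $1$ gives a number $q(\sigma)\in Q$ of the same length. Each element of $Q$ comes from $D$ words.

Let $c\colon\TT\to\TT$ be the Cantor function which equals $q(\sigma)$ on the cylinder $[\sigma]$. If $d(x,y)\leq b^{-n}$, then $d(c(x),c(y))\leq2^{1-n}$.

A point with infinitely many inner digits is a sequence of words $x=\sigma_1\sigma_2\cdots$. We write $q_i=q(\sigma_i)$, and we denote by $t_i=|\sigma_1|+\dots+|\sigma_{i-1}|$ the time at which $\sigma_i$ starts.

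\paragraph{Ages.}
Let $\cL'$ be obtained by removing a large finite initial part of $\cL$. Let $l\in\cL'$. A word is \emph{$l$-long} if its length is at least $n_l/2$. The \emph{age} $\alpha_{l,i}$ is $t_i-t_j$, where $j<i$ is the index of the last $l$-long word; if there is none, it is $t_i$. We set
\begin{align*}
v_l(t)&:=\sum_{n_l<s\leq\min(t,n_{l+1})}\eta(s),\\
\kappa_l(q)&:=\min\Big(1,\;4^{n_l}\,d\big(q,\{0\}\cup\{q'\in Q:|q'|<n_l/2\}\big)\Big).
\end{align*}
So $\kappa_l(q)=0$ if $|q|<n_l/2$, and $\kappa_l(q)=1$ if $n_l/2\leq|q|\leq2n_l$.

\paragraph{The measure $m$.}
We choose the words successively, with the conditional probabilities
\begin{equation}\label{e.cond}
m(\sigma_i\mid\sigma_1,\dots,\sigma_{i-1}):=p_0(q_i)\exp\Big(-\sum_{l\in\cL'}\kappa_l(q_i)\,v_l(\alpha_{l,i})+\zeta\,\varsigma(q_i)\Big).
\end{equation}
Here $\zeta$ is the number for which the total mass is $1$. It is a function of the numbers $v_l=v_l(\alpha_{l,i})$, only finitely many of which are non-zero.

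For $\zeta=0$ the total mass lies between $1-\sum_{\cL'}\pi_l$ and $1$. Its derivative in $\zeta\geq0$ is at least $p(1/2)$. Since $\sum_{\cL'}\pi_l$ is small, we get
$$0\leq\zeta\leq1,\qquad0\leq\partial\zeta/\partial v_l\leq C\pi_l .$$
In particular the probabilities \eqref{e.cond} are at most $3p_0(q_i)$. They define a non-atomic probability $m$ on $\TT$ with full support, and $m[\sigma]=p_0(q(\sigma))$.

\subsection{Regularity of the Jacobian}
Compare the cylinder $[\sigma_1\cdots\sigma_j]$ with its image under $T$. Erasing the first digit multiplies the first factor \eqref{e.cond} by $e^{\Phi(q_1)}$. For $i\geq2$, the age $\alpha_{l,i}$ is unchanged if one of $\sigma_2,\dots,\sigma_{i-1}$ is $l$-long. Otherwise it drops from $t_i$ to $t_i-1$. Therefore
\begin{equation}\label{e.ratio}
\log\frac{m(T[\sigma_1\cdots\sigma_j])}{m[\sigma_1\cdots\sigma_j]}=\Phi(q_1)+\sum_{i=2}^j\Psi_i .
\end{equation}
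Here $\Psi_i=0$, unless $n_l<t_i\leq n_{l+1}$ for some $l\in\cL'$ and none of $\sigma_2,\dots,\sigma_{i-1}$ is $l$-long. In that case
$$\Psi_i=\eta(t_i)\big(\kappa_l(q_i)-\zeta_i\,\varsigma(q_i)\big),$$
where $\zeta_i\in[0,C\pi_l]$ depends only on $\sigma_1,\dots,\sigma_{i-1}$.

For each $l$ there are at most $n_{l+1}$ such indices $i$, and $\kappa_l(q_i)\neq0$ for at most one of them. Since $\pi_ln_{l+1}\leq C$, we deduce from \eqref{e.geom} that
\begin{equation}\label{e.tail}
\sum_{i:\,t_i\geq s}|\Psi_i|\leq C\eta(s)\qquad\text{for all }s\geq1,
\end{equation}
with $C$ independent of the choice of $\cL'$. Let $\Psi:=\sum_{i\geq2}\Psi_i$. Recall that $t_2=|\sigma_1|$ and that $t\eta(t)\to0$. So if $\min\cL'$ is large enough,
\begin{equation}\label{e.small}
|\Psi(x)|\leq\frac1{10\,|\sigma_1|}.
\end{equation}

\begin{Lemma}\label{l.modulus}
If $d(x,y)\leq b^{-n}$, then $|\Psi(x)-\Psi(y)|\leq C\eta(n/8)+C2^{-n/2}$. In particular $\Psi$ extends continuously to $\TT$.
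\end{Lemma}
\begin{proof}
Let $i$ be the first index at which the words of $x$ and $y$ differ. The terms $\Psi_j$ with $j<i$ agree. Those with $j\geq i$ and $t_j>n/8$ are bounded by \eqref{e.tail}.

If $t_j\leq n/8$, then $\Psi_j$, as a function of $q_j$, is $C4^{n/8}$-Lipschitz and vanishes at $0$. For $j=i$, the two values of $q_i=c\circ T^{t_i}$ differ by at most $2^{1-7n/8}$. For $j>i$, the cylinder $[\sigma_1\cdots\sigma_{j-1}]$ of $x$ does not contain $y$. So $x$ is $b^{-n}$-close to one of its endpoints, which $T^{t_j}$ sends to $0$. Hence $d(q_j,0)\leq2^{1-7n/8}$, and likewise for $y$. These terms contribute at most $Cn2^{-5n/8}$ in total.
\end{proof}

By \eqref{e.ratio}, the Jacobian of $T$ with respect to $m$ is the continuous function $J=\exp(\Phi\circ c+\Psi)$. Let $h(x):=m[0,x]$ and $g:=h\circ T\circ h^{-1}$. Then $h$ sends $m$ to Lebesgue measure, and $g$ is $C^1$ with $g'=J\circ h^{-1}$.

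\begin{Lemma}
The map $g$ is $C^{1+\omega}$.
\end{Lemma}
\begin{proof}
Since $J$ is bounded, arcs of length $b^{-n}$ have $m$-measure at least $e^{-C_1n}$, for some $C_1$. By Lemma~\ref{l.modulus} and the choice of $\eta$, for large $n$,
$$\osc(\Psi\circ h^{-1},e^{-C_1n})\leq C\eta(n/8)+C2^{-n/2}\leq C\omega(e^{-C_1(n+1)}).$$
Here we used that $\omega$ dominates all H\"older moduli. For the same reason, it only remains to check that $\Phi\circ c\circ h^{-1}$ is H\"older.

Suppose that $\Phi\circ c$ oscillates by a small amount $\delta$ on an arc $I$. Then $c(I)$ contains an arc on which $|\Phi|\geq\delta/4$ and on which $\Phi$ oscillates by $\delta/4$. On this arc $\varrho\leq C\delta^{-2}$. Let $\varrho_0$ be the minimum of $\varrho$ there. Since $\Phi$ is a Lipschitz function of $\varrho$, the arc has length at least $C^{-1}\delta2^{-\varrho_0}$. So its interior contains some $q\in Q$ with $|q|\leq\varrho_0+C\log(1/\delta)$.

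The first run of $q$ has length between $\varrho_0-1$ and $C\delta^{-2}$, and at most $C\log(1/\delta)$ digits follow it. Thus $p_0(q)\geq\delta^C$. The arc $I$ contains the cylinders of the words with value $q$, so $m(I)\geq\delta^C$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.circle}}
\begin{Lemma}\label{l.liminf}
For $m$-almost every point, $\liminf_it_i/i<\infty$.
\end{Lemma}
\begin{proof}
Say that a word has \emph{type} $l\in\cL'$ if its length lies in $[n_l/2,2n_l]$. Let $n=n_{l_1}$ with $l_1$ large, and consider the words which start before time $n$. There are at most $n$ of them. The probability that one of them has a type $l\geq l_1$ is at most $Cn_{l_1}/n_{l_1+1}$, which tends to $0$.

Take $l<l_1$ in $\cL'$. Since $\eta(s)\leq1/(2s)$, we have $e^{-v_l(t)}\leq\Gamma_l^{-1}(n_{l+1}/t)^{1/2}$ for $1\leq t\leq n_{l+1}$. For larger $t$ we have $e^{-v_l(t)}=\Gamma_l^{-1}$. The ages $\alpha_{l,i}$ increase strictly between consecutive $l$-long words. Hence, if $N_l$ is the number of $l$-long words starting before $n$,
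$$\sum_{i:\,t_i<n}e^{-v_l(\alpha_{l,i})}\leq\Gamma_l^{-1}\big(n+3n_{l+1}(1+N_l)\big).$$
We have $n_{l+1}\leq n$, and the mean of $N_l$ is at most $3\pi_ln$. So the mean of this sum is at most $Cn/\Gamma_l$. By \eqref{e.cond}, the mean total length of the words of type $l$ is at most
$$6n_l\pi_l\cdot\frac{Cn}{\Gamma_l}\leq Cn\,\frac{n_l}{n_{l+1}\Gamma_l}.$$

Let $\e>0$. By \eqref{e.series} and item 3 of Lemma~\ref{l.law}, there is $R_0$, independent of $n$, with the following property: the words longer than $R_0$, except those of type $l\geq l_1$, have mean total length at most $\e n$. So with probability at least $1-3\e$, half of $[0,n)$ is covered by words of length at most $R_0$. In that case at least $n/(2R_0)$ words start before $n$. By Fatou's lemma, $\liminf t_i/i\leq2R_0$ with probability at least $1-3\e$.
\end{proof}

By \eqref{e.small} and item 4 of Lemma~\ref{l.law}, the sum of $\log J$ over the iterates in $[t_i,t_{i+1})$ lies between $\frac12|\log p_0(q_i)|$ and $\frac32|\log p_0(q_i)|$. The conditional laws of the $q_i$ are at most $3p$. So the variables $|\log p_0(q_i)|$ are stochastically dominated by an integrable i.i.d.\ sequence. Almost surely, for large $i$,
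\begin{equation}\label{e.linear}
\log(g^{t_i})'(h(x))\asymp i .
\end{equation}

Suppose that $\frac1n\log(g^n)'(h(x))$ has a limit $\lambda(x)$ on a set of positive $m$-measure. By \eqref{e.linear} and Lemma~\ref{l.liminf}, we have $\lambda(x)>0$ almost everywhere on this set. Using \eqref{e.linear} again, $t_i=O(i)$ there.

Let $l\in\cL'$ with $n_l\geq t_i$, and let $q=2^{-R}$ with $n_l/2\leq R\leq n_l$. In \eqref{e.cond}, only indices $l'<l$ can have $v_{l'}(\alpha_{l',i})\neq0$. For them $\kappa_{l'}(q)\leq2^{-n_l/4}$, and the sum of the $v_{l'}$ is at most $\log n_l$. So the exponential factor in \eqref{e.cond} is bounded below. By item 2 of Lemma~\ref{l.law}, the event
$$q_i=2^{-R}\ \text{ for some }R\geq t_i/2$$
has conditional probability at least $C^{-1}\sum_{l\in\cL',\,n_l\geq t_i}1/n_{l+1}$.

When $t_i=O(i)$, these probabilities have an infinite sum over $i$, by \eqref{e.series}. By L\'evy's conditional Borel--Cantelli lemma, the event occurs infinitely often. Each time, $\log(g^n)'$ increases by only $O(\log R)$ between $n=t_i$ and $n=t_i+R$, with $R\geq t_i/2$. This contradicts $\lambda(x)>0$.\qed

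\subsection{Proof of Theorem~\ref{t.B}}
For small $\lambda>0$ and an integer $k$, consider the solenoid embedding of the solid torus $\TT\times\overline{\mathbb D}\subset S^3$ into itself,
$$(x,z)\mapsto\big(bx,\;\lambda e^{2\pi\mathrm ikx}z+\tfrac12e^{2\pi\mathrm ix}\big).$$
The image of the core circle is unknotted, and we choose $k$ so that the framings agree. The embedding then extends to a smooth diffeomorphism $F_0$ of $S^3$.

Write $g=T\circ\varphi$, where $\varphi$ is a $C^{1+\omega}$ diffeomorphism of the circle which preserves the orientation. The map $(x,z)\mapsto(\varphi(x),z)$ extends to a $C^{1+\omega}$ diffeomorphism $F_1$ of $S^3$, by linear interpolation with the identity in a collar.

The solid torus is trapping for $F=F_0\circ F_1$, and on it $F$ is a skew product over $g$. For small $\lambda$, its attractor $\La_0$ has a dominated splitting into the contracted disc direction and a line bundle $E^c$. Let $A$ be a linear Anosov map of $\TT^2$ with sufficiently strong rates, and let $f=A\times F$. Then $\TT^2\times\La_0$ is a partially hyperbolic attracting set with center $E^c$.

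At a point of the trapping region with circle coordinate $x$, we have $\|Df^n|_{E^{cs}}\|\asymp(g^n)'(x)$. Proposition~\ref{p.circle} and Fubini's theorem conclude.\qed

\subsection{Proof of Corollary~\ref{c.threshold}}
Let $\varpi_*(s)=\omega_*(e^{-s})=1/(s\log\log s)$ for large $s$. With $s_j=(j!)^2$,
$$\int_{s_j}^{s_{j+1}}\varpi_*\leq\frac{2\log(j+1)}{\log\log s_j},$$
which is bounded. So $\omega_*$ is almost Dini, and Theorem~\ref{t.A} applies.

Now let $\omega/\omega_*\to\infty$, and suppose that $\omega$ is almost Dini with a sequence $(s_j)$. Then $\int_{s_j}^{s_{j+1}}\varpi_*\to0$. The integral of $\varpi_*$ over $[s,s\sqrt{\log s}]$ tends to $1/2$, so $s_{j+1}\leq s_j\sqrt{\log s_j}$ for large $j$. This gives $\log s_j=O(j\log j)$, hence $s_j/s_{j+1}\geq(Cj\log j)^{-1/2}$. These ratios are not summable, a contradiction. So Theorem~\ref{t.B} applies to $\omega$.\qed

\end{document}
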